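\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\subset}{\subseteq}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\title[Super-resolution of singular measures]{Super-resolution of singular measures by minimal extrapolation: line segments are the only obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

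\begin{document}

\begin{abstract}
Let $\mu$ be a complex measure on the torus $\T^d$ whose Fourier coefficients are known, up to a small error, in a dilate $M\Omega$ of a symmetric convex domain. Benedetto and Li asked which singular continuous measures can be recovered from finitely many Fourier coefficients by minimizing the total variation norm. We show that the only obstruction to stable super-resolution is the presence of line segments at small scales. We attach to $\mu$ the set $D$ of directions of such segments, and we prove that, as $M\to\infty$, every minimal extrapolation stably recovers $\hat\mu$ on the $M$-fold dilate of each compact subset of
\[
\Big\{\xi\in\R^d\colon \xi\cdot v<\sup_{\omega\in\Omega}\omega\cdot v\ \text{ for all } v\in D\Big\}.
\]
For Ahlfors regular measures this region cannot be enlarged by any method, so that such a measure is stably super-resolved if and only if $D$ is empty. For an arbitrary closed set we determine in the same way the frequencies that can be recovered uniformly over the positive measures on it, with H\"older stability. If the set is porous on lines, as are products of Cantor sets and the von Koch curve, then exact data up to frequency $M$ determine these measures up to frequency $M^{1+\beta}$, with error $O(e^{-c\sqrt M})$. The minimization uses no information about the support.
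\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An instrument that passes frequencies up to $M$ resolves details down to size $1/M$. To super-resolve is to infer finer details from the same data, which is possible only for special objects. The existing theory treats objects made of finitely many points. Two other kinds of objects are just as natural.
\begin{enumerate}[(a)]
\item
Sources may form clusters, which split into smaller clusters, and so on through many scales. The model is a fractal measure. It has no atoms, and each resolution cell that it charges contains infinitely many points of its support.
\item
Membranes, filaments and interfaces are modeled by measures on curves and surfaces, which may be smooth or rough.
\end{enumerate}
We ask which objects can be super-resolved, and which of their missing frequencies can be found. The answer is not governed by dimension. Some measures of dimension arbitrarily close to $d$ can be super-resolved by any factor, while arc length on a circle cannot.

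\subsection{Problem statement}
Let $M(\T^d)$ denote the complex Radon measures on $\T^d=(\R/\Z)^d$, with the total variation norm $\|\cdot\|$. We write $e(t)=e^{2\pi it}$ and $\hat\mu(m)=\int e(-m\cdot x)\,d\mu(x)$. For a bounded set $K\subset\R^d$, consider the problem
\begin{equation}
\label{SR}\tag{SR}
\text{minimize } \|\nu\| \quad\text{over all } \nu\in M(\T^d) \text{ with } \hat\nu=\hat\mu \text{ on } K\cap\Z^d.
\end{equation}
Following Beurling \cite{Beu} and Benedetto and Li \cite{BL}, we call its solutions \emph{minimal extrapolations}. They form a non-empty set $\E(\mu,K)$, and their common norm $\epsilon(\mu,K)$ satisfies
\begin{equation}
\label{duality}
\epsilon(\mu,K)=\max\Big\{\Big|\int\overline f\,d\mu\Big|\colon f(x)=\sum_{m\in K\cap\Z^d}a_me(m\cdot x),\ \|f\|_\infty\le1\Big\},
\end{equation}
see \cite[Section 2.1]{BL}. Thus $\epsilon(\nu-\mu,K)$ measures how different $\nu$ and $\mu$ look through the band $K$. It bounds $|\hat\nu(m)-\hat\mu(m)|$ for each $m\in K\cap\Z^d$. It also bounds $\|\psi*(\nu-\mu)\|_1/\|\psi\|_1$ for each point spread function $\psi$ with spectrum in $K$.

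Fix a non-empty bounded open convex set $\Omega=-\Omega\subset\R^d$, for instance a ball or a cube. We observe $\mu+\zeta$ on the band $M\Omega$, where the noise $\zeta$ is an unknown measure, and we solve Problem (\ref{SR}) for these data. For a compact set $K$, the worst possible error on the band $MK$ is
\[
\err(\mu,K,M,\eta)=\sup\big\{\epsilon(\nu-\mu,MK)\colon \nu\in\E(\mu+\zeta,M\Omega),\ \|\zeta\|\le\eta\big\}.
\]
We say that $\mu$ is \emph{stably recovered on $K$} if
\[
\lim_{\eta\to0}\ \limsup_{M\to\infty}\ \err(\mu,K,M,\eta)=0,
\]
and that $\mu$ is \emph{stably super-resolved} if this holds for every compact $K\subset\R^d$.

\begin{remark}
\label{rem atoms}
\begin{enumerate}[(a)]
\item
If $K\subset\Omega$, then the error is at most $\eta$. If $K=L\overline\Omega$, then $L$ is the super-resolution factor of \cite{CF13,CF14}. Lebesgue measure is not stably recovered for any $L>1$, because $1+\cos(2\pi m\cdot x)$ is one of its minimal extrapolations whenever $m\notin M\Omega$.
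\item
Problem (\ref{SR}) always has a solution with at most $2\#(K\cap\Z^d)$ atoms. This is a classical consequence of Carath\'eodory's theorem, cf.\ \cite{FJ}. Hence a non-zero continuous measure is never the unique solution, and its recovery can only mean that all solutions agree with it at a resolution finer than that of the data.
\end{enumerate}
\end{remark}

\subsection{Background}
The basic result for point sources is the following.

\begin{theorem}[Cand\`es and Fernandez-Granda \cite{CF14}, Fernandez-Granda \cite{FG}]
Let $M$ be an integer, and let $\mu\in M(\T)$ be supported on points at mutual distances at least $C/M$. If $C=2$ and $M\ge128$, or if $C=1.26$ and $M\ge10^3$, then $\E(\mu,[-M,M])=\{\mu\}$.
\end{theorem}

For signed measures a separation of this order is necessary \cite{FD}, and stability under noise is proved in \cite{CF13}. Positive measures with few atoms need no separation \cite{dCG}. Noise amplification has been studied in detail when each resolution cell contains a bounded number of atoms \cite{Don,MC,BGY}, recently also in several variables \cite{DB}. All of these results count atoms, and they give no information about continuous measures. For general measures, the data determine $\mu$ to accuracy $O(1/M)$ in the Wasserstein distance, see \cite{CHKW}, and this is just the resolution of the instrument.

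Benedetto and Li \cite{BL} studied Problem (\ref{SR}) for arbitrary measures. They located the supports of the minimal extrapolations, unless exactly one of the given coefficients has modulus $\epsilon(\mu,K)$. They exhibited singular continuous solutions, observed that Cantor measures fall into the excluded case, and asked which singular continuous measures the problem recovers \cite[Sections 1.4 and 3.2]{BL}.

The closest results in harmonic analysis concern unique continuation. By Beurling's gap theorem \cite{Beu}, a non-zero measure on $\R$ whose support has sufficiently long gaps cannot have a gap in its spectrum. Bourgain and Dyatlov \cite{BD} proved quantitative unique continuation for functions with fractal spectrum in $\R$, as the main step toward their fractal uncertainty principle. Cohen \cite{Coh} extended this to $\R^d$ for a class of sets that he introduced and called \emph{porous on lines}. The last two works rest on multiplier theorems of Beurling--Malliavin type. In all three the support is prescribed, whereas a solution of Problem (\ref{SR}) may be supported anywhere.

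\subsection{Our approach}
We regard sets and measures on $\T^d$ as periodic objects on $\R^d$. We write $B(x,r)$ for an open ball, $\overline B(x,r)$ for its closure, and $h_K(v)=\sup_{\xi\in K}\xi\cdot v$. For a closed set $D$ of unit vectors, let
\[
\Omega[D]=\{\xi\in\R^d\colon \xi\cdot v<h_\Omega(v)\text{ for all } v\in D\}.
\]
This open convex set is obtained from $\Omega$ by keeping only the supporting half-spaces with normals in $D$. In particular, $\Omega[S^{d-1}]=\Omega$ and $\Omega[\emptyset]=\R^d$.

For a non-empty closed set $E\subset\T^d$, let $D(E)$ consist of the unit vectors $v$ for which there are points $x_j$ and radii $r_j\to0$ with
\[
\sup_{|t|\le r_j}\dist(x_j+tv,E)=o(r_j).
\]
These are the directions of the segments that appear when $E$ is magnified. The set $D(E)$ is closed, and it is empty exactly when $E$ is porous on lines at all small scales.

For a measure we only count segments through typical points, and we treat a ball of very small mass as a hole, as is done for the porosity of measures in \cite{EJJ}. Given a compact set $\Theta\subset S^{d-1}$, let $X_\mu(\Theta,r,\delta,\gamma)$ be the open set of all $x$ such that, for some $v\in\Theta$,
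\[
|\mu|\big(B(x+tv,\delta r)\big)>\gamma\,|\mu|\big(\overline B(x,r)\big)\quad\text{for all } |t|\le r.
\]
Put
\[
\seg_\mu(\Theta)=\inf_{\delta>0}\ \sup_{\gamma>0}\ \limsup_{r\to0}\ |\mu|\big(X_\mu(\Theta,r,\delta,\gamma)\big),
\]
and let $D(\mu)$ be the closed set of all $v$ such that $\seg_\mu(\Theta)>0$ for every compact neighborhood $\Theta$ of $v$ in $S^{d-1}$. We always have $D(\mu)\subset D(\supp\mu)$. Finally, a positive measure $\mu$ is \emph{Ahlfors regular} of dimension $s$ if $\mu(B(x,r))/r^s$ lies between two positive constants for all $x\in\supp\mu$ and $0<r\le1$.

\begin{theorem}
\label{thm measures}
Let $\mu\in M(\T^d)$ be non-zero.
\begin{enumerate}[(a)]
\item
The measure $\mu$ is stably recovered on every compact subset of $\Omega[D(\mu)]$.
\item
Suppose that $\mu$ is Ahlfors regular and that $\xi$ is not in the closure of $\Omega[D(\mu)]$. Then there are $M_j\to\infty$, points $m_j\in\Z^d$ with $m_j/M_j\to\xi$, and measures $0\le\nu_j\le2\mu$, such that
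\begin{equation}
\label{failure}
\epsilon(\nu_j-\mu,M_j\Omega)\to0
\quad\text{and}\quad
\inf_j|\hat\nu_j(m_j)-\hat\mu(m_j)|>0.
\end{equation}
\end{enumerate}
In particular, an Ahlfors regular measure is stably super-resolved if and only if $D(\mu)=\emptyset$.
\end{theorem}

The second theorem is uniform and quantitative, and it is sharp for every closed set. The phase of $\mu$ enters only through the defect
\[
\kappa(t)=\|\mu\|-\epsilon(\mu,t\Omega),
\]
which is zero for positive measures and tends to zero as $t\to\infty$ for all measures.

\begin{theorem}
\label{thm sets}
Let $E\subset\T^d$ be closed and non-empty. In (a) and (c), $\mu$ is any complex measure of norm one supported in $E$, $M\ge1$, and $0\le\eta\le1$. The constants do not depend on $\mu$, $M$, or $\eta$.
\begin{enumerate}[(a)]
\item
For each compact $K\subset\Omega[D(E)]$ there are $b,\theta,C>0$ such that
\[
\err(\mu,K,M,\eta)\le C\big(\eta+\kappa(bM)+e^{-M}\big)^\theta.
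\]
\item
If $\xi$ is not in the closure of $\Omega[D(E)]$, then the conclusion of Theorem \ref{thm measures}b holds with $\mu$ replaced by suitable probability measures $\mu_j$ supported in $E$.
\item
Suppose that $D(E)=\emptyset$. Then there are $c,p,C>0$ such that, for all $L\ge1$,
\[
\err(\mu,L\overline\Omega,M,\eta)\le C\big(\eta+\kappa(M/2)+e^{-M}\big)^{cL^{-p}}.
\]
If $\mu$ is positive and $\beta=1/(2p)$, then every $\nu\in\E(\mu,M\Omega)$ satisfies
\begin{equation}
\label{power}
\epsilon(\nu-\mu,M^{1+\beta}\Omega)\le Ce^{-c\sqrt M}
\quad\text{and}\quad
W_1(\nu,\mu)\le CM^{-1-\beta},
\end{equation}
where $W_1$ is the Wasserstein distance.
\end{enumerate}
\end{theorem}

We comment on the meaning and the scope of these results.

\begin{enumerate}[(a)]
\item
\emph{Singular continuous measures}. Theorem \ref{thm measures} answers the question of Benedetto and Li, in the form that Remark \ref{rem atoms}b leaves open. The condition $D(\mu)=\emptyset$ is sufficient for all complex measures, and necessary for Ahlfors regular ones. We know of no earlier characterization of the continuous measures, or of the sets, that admit stable super-resolution.

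\item
\emph{Optimality of minimal extrapolation}. In (\ref{failure}), two positive measures on the same set have indistinguishable data and different coefficients near $M_j\xi$. No method can recover those coefficients for both, even if it is told the support. Problem (\ref{SR}) is told nothing, and it recovers the whole region $\Omega[D]$.

\item
\emph{Signs and separation}. If $\mu$ is real and the supports of its positive and negative parts are at distance $\Delta>0$, then $\kappa(t)\le Ce^{-ct\Delta}$, by Proposition \ref{prelim}d. Theorem \ref{thm sets}a is then effective as soon as $\Delta$ is a large multiple of $1/M$. Masses of the same sign need not be separated.

\item
\emph{Origins of the method}. We move the edge of the known band outward in small steps. A step in the direction $v$ uses one hole, at one scale, on a line parallel to $v$. The subharmonicity argument that makes the step is adapted from the proof of Kashiwara's watermelon theorem in analytic microlocal analysis, see \cite{Sjo} and \cite[Section 9.6]{Hor}. The sweeping of convex sets is modeled on the global form of Holmgren's theorem \cite[Section 8.6]{Hor}. Positivity passes the holes of $\mu$ on to the unknown solution. We give all arguments in full, and no multiplier theorem is needed.

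\item
\emph{What is not proved}. We do not treat the boundary of $\Omega[D]$, and we do not claim Theorem \ref{thm measures}b without regularity. The exponents $\theta$, $p$ and $\beta$ are not optimized, although Example \ref{ex sharp} shows that the power gain and the form of the dependence on $L$ cannot be improved.
\end{enumerate}

\subsection{Outline}
Section \ref{sec prelim} reduces the problem to positive measures. Section \ref{sec subharmonic} contains the subharmonic estimate, and Section \ref{sec main} derives the main inequality from it. The recovery statements are proved in Section \ref{sec recovery}, and the impossibility statements in Section \ref{sec impossible}. In Section \ref{sec examples} we compute the recoverable region for Cantor measures, self-similar sets, and smooth submanifolds.

\section{Mathematical Theory}

The letters $c$ and $C$ denote positive constants that may change from line to line and may always depend on $d$ and $\Omega$. We abbreviate $B_\rho=\overline B(0,\rho)$.

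\subsection{Preliminary results}
\label{sec prelim}

For $n\ge1$, let $g_n(x)=e^{-\pi|x|^2/n}$ on $\R^d$. Its Fourier transform $\hat g_n(\xi)=n^{d/2}e^{-\pi n|\xi|^2}$ is a probability density. Given $0<\rho<1$, fix an even smooth function $0\le\chi\le1$ that is supported in $B_\rho$ and equals one on $B_{\rho/2}$. Let $g_n^\flat$ be the real function whose Fourier transform is $\chi\hat g_n$.

\begin{proposition}
\label{prelim}
Let $\mu\in M(\T^d)$ have norm one.
\begin{enumerate}[(a)]
\item
If $f$ is a trigonometric polynomial with spectrum in a bounded set $S$, then $\epsilon(f\lambda,K)\le\|f\|_\infty\,\epsilon(\lambda,K-S)$ for all $\lambda\in M(\T^d)$ and bounded $K$.
\item
Let $0<b<1$, $\|\zeta\|\le\eta\le1$, and $\nu\in\E(\mu+\zeta,M\Omega)$. Then $\|\nu\|\le2$ and, for every bounded $K$,
\begin{align*}
\epsilon\big(|\nu|-|\mu|,(1-b)M\Omega\big)&\le C\sqrt{\eta+\kappa(bM)},\\
\epsilon(\nu-\mu,MK)&\le C\sqrt{\eta+\kappa(bM)}+\epsilon\big(|\nu|-|\mu|,M(K+b\overline\Omega)\big),
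\end{align*}
where $C$ is absolute.
\item
With constants that depend on $\rho$ but not on $n$, we have $|g_n^\flat|\le1$, $g_n^\flat(0)\ge c$, and
\[
|g_n(x)-g_n^\flat(x)|\le Ce^{-\rho^2n/2}(1+|x|)^{-d-1}.
\]
\item
We have $\kappa(t)\to0$ as $t\to\infty$, and $\kappa=0$ if $\mu\ge0$. If $\mu$ is real and the supports of $\mu^+$ and $\mu^-$ are at distance $\Delta>0$, then $\kappa(t)\le Ce^{-ct\Delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\indent
\begin{enumerate}[(a)]
\item
If $\sigma\in\E(\lambda,K-S)$, then $f\sigma$ and $f\lambda$ have the same Fourier coefficients in $K$.

\item
Minimality gives $\|\nu\|\le1+\eta$, and clearly $\epsilon(\nu-\mu,M\Omega)\le\eta$. By (\ref{duality}), there is $\varphi$ with spectrum in $bM\Omega$ such that $|\varphi|\le1$ and $\int\overline\varphi\,d\mu=1-\kappa(bM)$. Write $\nu=u|\nu|$ with $|u|=1$. Then
\[
\int|u-\varphi|^2\,d|\nu|\le2\|\nu\|-2\operatorname{Re}\int\overline\varphi\,d\nu\le4\eta+2\kappa(bM).
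\]
By the Cauchy--Schwarz inequality,
\[
\big\|\nu-\varphi|\nu|\big\|=\big\||\nu|-\overline\varphi\nu\big\|\le C\sqrt{\eta+\kappa(bM)},
\]
and the same holds for $\mu$. Now apply (a) to $\overline\varphi(\nu-\mu)$ and to $\varphi(|\nu|-|\mu|)$.

\item
We have $|g_n^\flat|\le\int\hat g_n=1$ and $g_n^\flat(0)\ge\int_{B_{\rho/2}}\hat g_1$. The derivatives of $(1-\chi)\hat g_n$ of order at most $d+1$ have $L^1$ norms at most $Cn^Ce^{-\pi\rho^2n/4}$. Since $\pi/4>1/2$, the last inequality follows by Fourier inversion.

\item
The first claim follows from (\ref{duality}) and the density of trigonometric polynomials in $C(\T^d)$, and the second by taking $f=1$. For the third we may assume that $n=t\Delta\ge1$. Choose $\rho$ with $B_{2\rho}\subset\Omega$, and let $\psi$ be the multiple of $g_n^\flat(tx)^2$ that has integral one. Its spectrum lies in $t\Omega$. Since $\int(g_n^\flat)^2\ge g_n^\flat(0)^2/|B_\rho|\ge c$, part (c) shows that $\psi$ has mass at most $Ce^{-cn}$ outside $B(0,\Delta/2)$. Let $u$ equal $\pm1$ on the open $\Delta/2$-neighborhood of $\supp\mu^\pm$, and zero elsewhere. Then use $f=u*\psi$ in (\ref{duality}). \qedhere
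\end{enumerate}
\end{proof}

\subsection{An estimate for subharmonic functions}
\label{sec subharmonic}

In the application of the next result, $s$ is the signed distance from the edge of the known band, and $t$ is the position along a line in space. A hole on that line produces a gain that is linear in $s$, and this outweighs a loss that is quadratic in $s$.

\begin{proposition}
\label{subharmonic}
For $\rho,\delta\in(0,1)$ there is $c_1=c_1(\rho,\delta)>0$ with the following property. Let $u$ be subharmonic on $\C$, let $|t_0|\le1$, and suppose that
\begin{align*}
u(s+it)&\le\max(s,0)^2 &&\text{for } |s|\le\rho,\ |t|\le2,\\
u(it)&\le-\delta &&\text{for } |t-t_0|\le\delta.
\end{align*}
Then $u(s)\le-c_1$ for all real $s$ with $|s|\le c_1$.
\end{proposition}

\begin{proof}
The interval $[t_0-\delta,t_0+\delta]$ contains one of the finitely many intervals $J=[k\delta,(k+1)\delta]\subset[-2,2]$ with $k\in\Z$. Let $\omega_J$ be the harmonic measure of $iJ$ in the rectangle $-\rho<s<0$, $|t|<2$. The maximum principle gives $u\le-\delta\omega_J$ in this rectangle. For $-\rho/2\le s<0$ and $|t|\le1$, Harnack's inequality in the disc of radius $\rho/2$ about $-\rho/2+it$ gives
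\[
\omega_J(s+it)\ge\frac{|s|}{\rho}\,\omega_J(-\rho/2+it).
\]
Hence there is $c_0=c_0(\rho,\delta)>0$ such that
\[
u(s+it)\le s^2-c_0\max(-s,0)\quad\text{for } |s+it|\le\rho/2.
\]
Let $r=\min(\rho/3,c_0/60)$, and let $s$ be real with $|s|\le r/2$. The average of $\max(\cos\phi-1/2,0)$ over a period is $(\sqrt3-\pi/3)/(2\pi)>1/10$. So the mean value inequality on the circle of radius $r$ about $s$ gives
\[
u(s)\le3r^2-c_0r/10\le-c_0r/20.
\]
Take $c_1=\min(r/2,c_0r/20)$.
\end{proof}

\subsection{Crossing the edge of the band}
\label{sec main}

All of our recovery results come from the following inequality. The measure $\nu$ in it is only assumed to be positive.

\begin{proposition}
\label{main}
Let $K$ be a compact convex set containing $0$, let $0<a<1$, and put
\[
\Theta=\{v\in S^{d-1}\colon h_K(v)\ge a\,h_\Omega(v)\}.
\]
There is $C_0$, and for each $\delta\in(0,1)$ there are $A,C,c>0$, with the following property. For all positive $\mu,\nu\in M(\T^d)$ with $\|\mu\|=1$, all $M>0$, and all $n\ge1$,
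\begin{multline}
\label{main ineq}
\epsilon(\nu-\mu,MK)\le Ce^{-cn}+Ce^{An}\,\epsilon(\nu-\mu,M\Omega)\\
+C_0\Big(\frac1n+\sup_{0<r\le An/M}\mu\big(X_\mu(\Theta,r,\delta,e^{-An})\big)\Big).
\end{multline}
The term containing $C_0$ may be omitted if all the sets $X_\mu$ in it are empty.
\end{proposition}

\begin{proof}
\emph{Step 1: Constants.}
Choose $0<\rho<1$, independently of $\delta$, with $a\overline\Omega+B_{5\rho}\subset\Omega$. Put $\delta_1=\min(\delta^2/8,\rho^2)$, and let $c_1=c_1(\rho,\delta_1)$ be given by Proposition \ref{subharmonic}. Choose an integer $k\ge3$ such that $K\subset B_{c_1k}$ and $\rho/k\le c_1$. Put
\[
c_2=\rho^2/k^2,\qquad Q=\max(12/\delta,1/c_2),\qquad A=Q^{2k+1}.
\]
Then $c_2\le c_1$ and $\pi c_2\le\rho^2/2$. For $0\le j\le k$, define
\[
H_j=\conv\big(a\overline\Omega\cup\tfrac jkK\big),\qquad \rho_j=\big(4-\tfrac jk\big)\rho,\qquad K_j=H_j+B_{\rho_j}.
\]
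We have $K_0+B_\rho\subset\Omega$, $K+B_{3\rho}\subset K_k$, and $B_\rho\subset K_j$ for all $j$.

\emph{Step 2: Rescaling and localization.}
Let $\lambda=\nu-\mu$ and $\sigma\in\E(\lambda,M\Omega)$. We lift all measures to $\R^d$ and push them forward by $x\mapsto Mx$, keeping their names. Let $\Psi$ be continuous and $O((1+|x|)^{-d-1})$. Then $\Psi*\lambda$ corresponds to a measure on $\T^d$ with Fourier coefficients $\hat\Psi(m/M)\hat\lambda(m)$ and norm $\int_{[0,M)^d}|\Psi*\lambda|$. In particular,
\begin{equation}
\label{same}
\Psi*\lambda=\Psi*\sigma\quad\text{if }\supp\hat\Psi\subset\Omega.
\end{equation}
Let $w$ be the convolution of $(1+|x|)^{-d-1}$ with a non-zero, non-negative Schwartz function whose spectrum lies in $B_\rho$. Then $w$ is comparable to $(1+|x|)^{-d-1}$. Put
\[
W=w*\mu+e^{An}\,w*|\sigma|.
\]
By (\ref{same}) we have $w*\nu=w*\mu+w*\sigma\le W$. Also $W(x)\le C(1+|x-y|)^{d+1}W(y)$ for all $x,y$. For $N\ge1$, define
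\[
V_N(x,\xi)=\int_{\R^d}g_N(x-y)\,e\big(\xi\cdot(x-y)\big)\,d\lambda(y).
\]

Call $N$ a \emph{porous scale} at $x_0$ if, for every $v\in\Theta$, there is $t_0\in[-1,1]$ with
\begin{equation}
\label{hole}
\mu\big(B(x_0+Nt_0v,\delta N)\big)\le e^{-An}\mu\big(\overline B(x_0,N)\big).
\end{equation}
This says that $x_0/M$ is not in the set $X_\mu(\Theta,N/M,\delta,e^{-An})$ of the original measure. Call $x_0$ \emph{good} if at least $k$ of the $2k$ numbers $Qn,Q^2n,\dots,Q^{2k}n$ are porous scales at $x_0$. In Steps 3 to 5 we show that, for good $x_0$,
\begin{equation}
\label{local}
|V_n(x,\xi)|\le Ce^{-\rho^2n}W(x)\quad\text{for } |x-x_0|\le n,\ \xi\in K+B_{2\rho}.
\end{equation}

By translation we may take $x_0=0$. The letter $P$ will denote quantities of the form $Cn^CW(0)$. It changes a bounded number of times, and all scales below lie in $[n,An]$. Since $g_N\le g_{2N}\le CN^Cw$, we have
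\begin{equation}
\label{trivial}
|V_N(y,\xi)|\le\big(g_{2N}*(\mu+\nu)\big)(y)\le P\quad\text{for } |y|\le3N,\ \xi\in\R^d,
\end{equation}
and similarly $\mu(\overline B(0,N))\le P$. Let $S_j(N)$ be the statement
\[
|V_N(x,\xi)|\le Pe^{-\pi c_2N}\quad\text{for } |x|\le\delta N/4,\ \xi\in K_j.
\]

\emph{Step 3: The data give $S_0(An)$.}
Let $N=An$ and $\xi\in K_0$, and split $g_N=g_N^\flat+(g_N-g_N^\flat)$ in the definition of $V_N$. The function $g_N^\flat(y)e(\xi\cdot y)$ has spectrum in $\xi+B_\rho\subset\Omega$, and its modulus is at most $CN^Cw(y)$. By (\ref{same}), the first part contributes at most $Pe^{-N}$. By Proposition \ref{prelim}c, the second contributes at most $Pe^{-\rho^2N/2}$. This proves $S_0(An)$.

\emph{Step 4: Narrowing the window.}
Suppose that $S_j(N')$ holds and that $n\le N\le N'/Q$. We claim that
\begin{equation}
\label{inside}
|V_N(y,\xi)|\le Pe^{-\pi Ns^2}\quad\text{if } |y|\le3N,\ 0\le s\le\rho,\ \xi+B_s\subset K_j.
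\end{equation}
Write $g_N=g_{N'}g_R$, where $1/R=1/N-1/N'$, so that $R\ge N$. Fourier inversion for $g_R$ gives
\[
V_N(y,\xi)=\int_{\R^d}\hat g_R(\xi')\,V_{N'}(y,\xi+\xi')\,d\xi'.
\]
Since $3N\le\delta N'/4$, the part $|\xi'|\le s$ is at most $Pe^{-\pi c_2N'}\le Pe^{-\pi N}$. For the other part we use (\ref{trivial}) and
\[
\int_{|\xi'|>s}\hat g_R\le\int_{|\xi'|>s}\hat g_N\le N^{d/2}e^{-\pi(N-1)s^2}.
\]
This proves (\ref{inside}). The next step depends on having exactly the constant $\pi$ in its exponent.

\emph{Step 5: A porous scale enlarges the band.}
Suppose that $S_j(N')$ holds with $j<k$, and that $N\in[n,N'/Q]$ is a porous scale. We prove $S_{j+1}(N)$. Let $|x|\le\delta N/4$ and $\xi\in K_{j+1}$, and put $q=\dist(\xi,H_j)$. If $q\le\rho_{j+1}$, then $\xi+B_{\rho/k}\subset K_j$, and (\ref{inside}) gives the required bound.

Otherwise write $\xi=\xi_1+qv$, where $\xi_1$ is the point of $H_j$ nearest to $\xi$ and $|v|=1$. Then
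\[
h_{H_j}(v)+q=\xi\cdot v\le h_{H_{j+1}}(v)+\rho_{j+1}.
\]
Since $h_{H_j}=\max(ah_\Omega,\frac jkh_K)$, it follows that
\[
0<q-\rho_{j+1}\le h_{H_{j+1}}(v)-h_{H_j}(v)\le h_K(v)/k\le c_1.
\]
The strict increase of the support function forces $h_K(v)>ah_\Omega(v)$, so $v\in\Theta$. With $\xi_*=\xi_1+\rho_jv$, we also see that $\xi=\xi_*+s_0v$, where $|s_0|=|q-\rho_j|\le c_1$.

Consider the entire function
\[
F(z)=e^{\pi Nz^2}\,V_N(x,\xi_*+zv),\qquad z\in\C.
\]
Completing the square in the definition of $V_N$, we find that
\begin{equation}
\label{identity}
|F(s+it)|=e^{\pi Ns^2}\,\big|V_N(x+Ntv,\ \xi_*+sv)\big|.
\end{equation}
Let $|t|\le2$, so that $y=x+Ntv$ satisfies $|y|\le3N$. For $s\ge0$, (\ref{trivial}) gives $|F(s+it)|\le Pe^{\pi Ns^2}$. For $-\rho\le s\le0$, we have
\[
\xi_*+sv+B_{|s|}\subset\xi_1+B_{\rho_j}\subset K_j,
\]
so (\ref{inside}) gives $|F(s+it)|\le P$.

Now take $t_0$ from (\ref{hole}), and let $|t-t_0|\le\delta_1$. Then $B(y,\delta N/2)\subset B(Nt_0v,\delta N)$. We split the integral defining $(g_N*\mu)(y)$ along the smaller ball, and use $g_N=g_{2N}^2$ and (\ref{trivial}) outside it. This gives
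\[
(g_N*\mu)(y)\le Pe^{-An}+Pe^{-\pi\delta^2N/8}.
\]
Because $\mu$ and $\nu$ are positive,
\[
|V_N(y,\xi_*)|\le\big(g_N*(\mu+\nu)\big)(y)=2(g_N*\mu)(y)+V_N(y,0).
\]
By (\ref{inside}) and $B_\rho\subset K_j$, the last term is at most $Pe^{-\pi N\rho^2}$. Since $An\ge QN\ge12N$, we conclude from (\ref{identity}) that $|F(it)|\le Pe^{-\pi\delta_1N}$.

We may assume that $F\not\equiv0$. Taking the same $P$ in the three bounds for $F$, we see that $u=(\pi N)^{-1}\log(|F|/P)$ satisfies the hypotheses of Proposition \ref{subharmonic}, with $\delta_1$ in place of $\delta$. Therefore
\[
|V_N(x,\xi)|\le|F(s_0)|\le Pe^{-\pi c_1N},
\]
which proves $S_{j+1}(N)$.

Starting from Step 3, we apply this argument at $k$ porous scales from the list $Qn,\dots,Q^{2k}n$, in decreasing order. We obtain $S_k(N')$ for some $N'\ge Qn$. Then (\ref{inside}), with $N=n$ and $s=\rho$, gives $|V_n(x,\xi)|\le Pe^{-\pi\rho^2n}$ for $|x|\le n$ and $\xi\in K+B_{2\rho}$. Since $W(0)\le Cn^{d+1}W(x)$, this proves (\ref{local}).

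\emph{Step 6: Integration.}
Fix a Schwartz function $\Phi$ whose Fourier transform equals one on $K+B_\rho$ and is supported in $K+B_{2\rho}$. Let $\Psi=\Phi g_n^\flat/g_n^\flat(0)$. Then $\hat\Psi=1$ on $K$, so
\[
\epsilon(\lambda,MK)\le\int_{[0,M)^d}|\Psi*\lambda|.
\]
Let $G$ be the set of points within distance $n$ of a good point. We have
\[
\big((\Phi g_n)*\lambda\big)(x)=\int\hat\Phi(\xi)V_n(x,\xi)\,d\xi.
\]
Hence (\ref{local}) and Proposition \ref{prelim}c give $|\Psi*\lambda|\le Ce^{-\rho^2n/2}W$ on $G$. The integral of $W$ over $[0,M)^d$ equals $\|w\|_1(1+e^{An}\|\sigma\|)$, so the integral over $G$ is bounded by the first two terms on the right of (\ref{main ineq}). If the sets $X_\mu$ are empty, then every point is good and the proof is complete.

In general, $|\Psi|\le C'w$ with $C'$ independent of $\delta$ and $n$, so $|\Psi*\lambda|\le2C'W$ everywhere. Let $Z$ be the set of points of $[0,M)^d$ that are not good. By Fubini's theorem,
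\[
\int_{[0,M)^d\setminus G}W\le\|w\|_1e^{An}\|\sigma\|+\|w\|_1\,\mu(Z)+\int_{|x|>n}w.
\]
The last integral is $O(1/n)$. Each point of $Z$ lies in more than $k$ of $2k$ dilated sets $X_\mu$, so $\mu(Z)$ is at most twice the supremum in (\ref{main ineq}). This proves (\ref{main ineq}), with $C_0$ independent of $\delta$.
\end{proof}

\subsection{Recovery by minimal extrapolation}
\label{sec recovery}

Let $D\subset S^{d-1}$ be closed and let $K\subset\Omega[D]$ be compact. We use two observations in both proofs below.

First, for small $b>0$, the set $K+b\overline\Omega$ lies in $(1-b)\Omega[D]$, which is the region attached to $(1-b)\Omega$ and $D$. Thus Proposition \ref{prelim}b reduces the estimate of $\err$ to an estimate for the positive measures $|\mu|$ and $|\nu|$, with $(1-b)\Omega$ and $K+b\overline\Omega$ in place of $\Omega$ and $K$.

Second, we may replace $K$ by $\conv(K\cup\{0\})$. Since $h_K<h_\Omega$ on the compact set $D$, we can then choose $a<1$ so that the set $\Theta$ of Proposition \ref{main} is disjoint from $D$.

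\begin{proof}[Proof of Theorem \ref{thm measures}a]
We may assume that $\|\mu\|=1$. We have $D(|\mu|)=D(\mu)$ and $\kappa(bM)\to0$. By the first observation, it suffices to prove for positive $\mu$ that
\begin{equation}
\label{limit}
\lim_{\eta\to0}\ \limsup_{M\to\infty}\ \sup\big\{\epsilon(\nu-\mu,MK)\colon\nu\ge0,\ \epsilon(\nu-\mu,M\Omega)\le\eta\big\}=0.
\end{equation}
Take $\Theta$ disjoint from $D(\mu)$. The sets $X_\mu$ shrink as $\delta$ decreases, so $\seg_\mu$ is finitely subadditive. It is also monotone, and compactness gives $\seg_\mu(\Theta)=0$. By Proposition \ref{main}, for every $\delta$ and $n$, the left side of (\ref{limit}) is at most
\[
Ce^{-cn}+\frac{C_0}n+C_0\sup_{\gamma>0}\ \limsup_{r\to0}\ \mu\big(X_\mu(\Theta,r,\delta,\gamma)\big).
\]
Let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sets}a,c]
\indent
\begin{enumerate}
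\item[(a)]
By the first observation, it suffices to find $C>0$ and $0<\theta<1$ such that
\begin{equation}
\label{holder}
\epsilon(\nu-\mu,MK)\le C\big(\epsilon(\nu-\mu,M\Omega)+e^{-M}\big)^\theta
\end{equation}
for all $M>0$, all probability measures $\mu$ on $E$, and all $\nu\ge0$ with $\|\nu\|\le2$.

Take $\Theta$ disjoint from $D(E)$. There is $\delta\in(0,1)$ such that, for all $x$, all $r\le\delta$, and all $v\in\Theta$, some ball $B(x+tv,\delta r)$ with $|t|\le r$ misses $E$. Indeed, if this failed for $\delta=1/j$ in the direction $v_j\in\Theta$, then any limit point of the $v_j$ would belong to $D(E)$. Hence $X_\mu(\Theta,r,\delta,\gamma)=\emptyset$ for $r\le\delta$.

Put $t=\epsilon(\nu-\mu,M\Omega)+e^{-M}$ and $n=\frac{\delta}{2A}\log(1/t)$. If $n<1$, then $t$ is bounded below, and (\ref{holder}) holds because its left side is at most $3$. If $n\ge1$, then $An/M\le\delta$, and Proposition \ref{main} gives
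\[
\epsilon(\nu-\mu,MK)\le Ct^{c\delta/(2A)}+Ct^{1/2}.
\]

\item[(c)]
Put $t=\eta+\kappa(M/2)+e^{-M}$. We may assume that $t\le1$, since $\err\le3$. Let $\nu\in\E(\mu+\zeta,M\Omega)$ with $\|\zeta\|\le\eta$, and set
\[
t_j=\epsilon\big(|\nu|-|\mu|,2^{j-1}M\Omega\big)+e^{-M/2}.
\]
Proposition \ref{prelim}b, with $b=1/2$, gives $t_0\le C\sqrt t$. Since $\Omega[\emptyset]=\R^d$, we can use (\ref{holder}) with $K=2\overline\Omega$, and we get $t_{j+1}\le Ct_j^\theta$. Hence $t_j\le Ct^{\theta^j/2}$, with $C$ independent of $j$. Take the least $j$ with $2^{j-1}\ge2L$. Then $\theta^j\ge cL^{-p}$, where $p=\log_2(1/\theta)$, and the second inequality of Proposition \ref{prelim}b gives the bound for $\err$.

If $\mu\ge0$, we take $\eta=0$ and $L=M^\beta$ to get the first part of (\ref{power}). In this case $\|\nu\|\le1=\hat\nu(0)$, so $\nu$ is a probability measure. Let $f$ be $1$-Lipschitz with $f(0)=0$. Convolving $f$ with a dilate of a fixed Schwartz probability density with spectrum in $\Omega$, we obtain $f_1$ with spectrum in $M^{1+\beta}\Omega$ such that $\|f_1\|_\infty\le C$ and $\|f-f_1\|_\infty\le CM^{-1-\beta}$. By (\ref{duality}),
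\[
\Big|\int f\,d(\nu-\mu)\Big|\le CM^{-1-\beta}+Ce^{-c\sqrt M},
\]
which gives the second part. \qedhere
\end{enumerate}
\end{proof}

\subsection{On the impossibility of further extrapolation}
\label{sec impossible}

A density that oscillates quickly enough along a segment is invisible in the data. We need this fact for superpositions of approximate segments.

Fix $\xi\in\R^d$, a compact set $\Theta\subset S^{d-1}$ on which $\xi\cdot v>h_\Omega(v)$, and a smooth probability density $\phi$ supported in $[-1,1]$. For $\alpha,\ell\in(0,1)$, call $\tau\in M(\T^d)$ an \emph{$(\alpha,\ell)$-bundle} if
\[
\tau=\int_{\T^d\times\Theta}\int_{-1}^1\tau_{x,v,t}\,\phi(t)\,dt\,d\Pi(x,v).
\]
Here $\Pi$ is a finite positive measure, and $\tau_{x,v,t}$ is a probability measure on $B(x+\ell tv,4\alpha\ell)$ that depends measurably on $(x,v,t)$.

\begin{proposition}
\label{bundle}
Let $\tau$ be an $(\alpha,\ell)$-bundle, where $\ell$ is small enough in terms of $\xi$ and $\Theta$. Let $M=1/(\ell\sqrt\alpha)$, let $m\in\Z^d$ be nearest to $M\xi$, and let $\lambda=\cos(2\pi m\cdot x)\,\tau$. Then, with $C$ independent of $\alpha$, $\ell$ and $\tau$,
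\[
\epsilon(\lambda,M\Omega)\le C\sqrt\alpha\,\|\tau\|
\quad\text{and}\quad
\big|\hat\lambda(m)-\tfrac12\|\tau\|\big|\le C\sqrt\alpha\,\|\tau\|.
\]
\end{proposition}

\begin{proof}
There is $b>0$ such that $m\cdot v\ge M(h_\Omega(v)+b)$ on $\Theta$ for all large $M$. Let $F$ be either $e(-2m\cdot x)$ or $\overline{f(x)}e(\pm m\cdot x)$, where $|f|\le1$ and $f$ has spectrum in $M\Omega$. By (\ref{duality}), it suffices to show that $|\int F\,d\tau|\le C\sqrt\alpha\,\|\tau\|$.

Each frequency $k$ of $F$ satisfies $|k|\le CM$, and $|k\cdot v|\ge bM$ for $v\in\Theta$. By Bernstein's inequality, $\int F\,d\tau_{x,v,t}$ differs from $F(x+\ell tv)$ by at most $CM\alpha\ell=C\sqrt\alpha$. The function $t\mapsto F(x+\ell tv)$ is an exponential sum, bounded by one, with no frequency in $I=(-b/\sqrt\alpha,b/\sqrt\alpha)$. By mollifying $\phi$, we find $\phi_1\in L^1(\R)$ with spectrum in $I$ and $\|\phi-\phi_1\|_1\le C\sqrt\alpha$. Therefore
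\[
\Big|\int F(x+\ell tv)\phi(t)\,dt\Big|=\Big|\int F(x+\ell tv)(\phi-\phi_1)(t)\,dt\Big|\le C\sqrt\alpha.
\]
Now integrate with respect to $\Pi$, whose mass is $\|\tau\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sets}b]
There is $v\in D(E)$ with $\xi\cdot v>h_\Omega(v)$, since otherwise $t\xi\in\Omega[D(E)]$ for all $0\le t<1$. Take $\Theta=\{v\}$. There are $x_j$, $\ell_j\to0$ and $\alpha_j\to0$ such that $\dist(x_j+\ell_jtv,E)\le\alpha_j\ell_j$ for $|t|\le1$. Let $\mu_j$ be the image of $\phi(t)\,dt$ under a Borel map that sends $t$ to a point of $E$ nearest to $x_j+\ell_jtv$. Then $\mu_j$ is an $(\alpha_j,\ell_j)$-bundle. With $M_j$ and $m_j$ as in Proposition \ref{bundle}, the measures $\nu_j=(1+\cos(2\pi m_j\cdot x))\mu_j$ have the required properties for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm measures}b]
We may assume that $\|\mu\|=1$. Let $E=\supp\mu$, and let $s$ be the dimension of $\mu$. As above, $\xi\cdot v>h_\Omega(v)$ for some $v\in D(\mu)$, and hence on a compact neighborhood $\Theta$ of $v$. Put $c_0=\seg_\mu(\Theta)/2>0$.

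It suffices to find, for each small $\alpha$, an $(\alpha,\ell)$-bundle $\tau\le\mu$ with $\ell\le\alpha$ and $\|\tau\|\ge c$, where $c$ does not depend on $\alpha$. Indeed, Proposition \ref{bundle} then gives (\ref{failure}) for the measures $\mu+\cos(2\pi m\cdot x)\,\tau$, as $\alpha\to0$.

Choose $v_1,\dots,v_I\in\Theta$ such that each point of $\Theta$ is within $\alpha$ of one of them. Let $J\ge I/\alpha$ be an integer, and put $\delta=\alpha^J$. By the definition of $\seg_\mu$, there are $\gamma>0$ and $r\le\alpha$ such that $X=E\cap X_\mu(\Theta,r,\delta,\gamma)$ has measure at least $c_0$. For each $x\in X$ there is $v\in\Theta$ with $\dist(x+tv,E)<\delta r$ for all $|t|\le r$. Let $X_i$ be the set of $x\in X$ for which such a $v$ can be found within $\alpha$ of $v_i$, and let $X_i(\ell)$ be the open $\ell$-neighborhood of $X_i$.

For each $i$, the sets $X_i(\alpha^jr)\setminus X_i(\alpha^{j+1}r)$, $0\le j<J$, are disjoint. So one of the numbers $\ell=\alpha^jr$, $0\le j<J$, satisfies
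\begin{equation}
\label{pigeon}
\sum_{i=1}^I\mu\big(X_i(\ell)\setminus X_i(\alpha\ell)\big)\le I/J\le\alpha.
\end{equation}
Since $\ell\le r$ and $\delta r\le\alpha\ell$, we have
\begin{equation}
\label{near}
\dist(y+\ell tv_i,E)\le3\alpha\ell\quad\text{for } y\in X_i(\alpha\ell),\ |t|\le1.
\end{equation}

Let $\{x_k\}$ be a maximal $10\ell$-separated subset of $X$. Choose $i(k)$ with $x_k\in X_{i(k)}$, and put $Y_k=B(x_k,\ell)\cap X_{i(k)}(\alpha\ell)$. The balls $B(x_k,\ell)$ are disjoint, and the balls $\overline B(x_k,10\ell)$ cover $X$. By regularity and (\ref{pigeon}),
\[
\sum_k\mu(Y_k)\ge\sum_k\mu\big(B(x_k,\ell)\big)-\alpha\ge c\,c_0-\alpha.
\]
If $\dist(z,E)\le3\alpha\ell$, then $\mu(B(z,4\alpha\ell))\ge c(\alpha\ell)^s$, and we let $\mu_z$ be the normalized restriction of $\mu$ to this ball. By (\ref{near}), we can define the $(\alpha,\ell)$-bundle
\[
\tau'=\sum_k\int_{Y_k}\int_{-1}^1\mu_{y+\ell tv_{i(k)}}\,\phi(t)\,dt\,d\mu(y),
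\]
whose mass is $\sum_k\mu(Y_k)$. For $\alpha\le1/4$, the $k$-th term is carried by $B(x_k,3\ell)$, and these balls are disjoint. Its density with respect to $\mu$, at a point $x$, is at most
\[
\int_{-1}^1\frac{\mu\big(B(x-\ell tv_{i(k)},4\alpha\ell)\big)}{c(\alpha\ell)^s}\,\phi(t)\,dt\le C_1,
\]
where $C_1$ depends only on $\mu$. Thus $\tau=\tau'/C_1$ is the required bundle.

It remains to deduce the last assertion of the theorem. If $D(\mu)=\emptyset$, then part (a) applies to every $K$. Otherwise there is a point $\xi$ as in part (b). Take $\zeta_j\in\E(\nu_j-\mu,M_j\Omega)$. Then $\|\zeta_j\|\to0$, and $\nu_j\in\E(\mu+\zeta_j,M_j\Omega)$ because $\nu_j$ is positive. So $\mu$ is not stably recovered on any closed ball about $\xi$.
\end{proof}

\section{Examples}
\label{sec examples}

\subsection{Measures without segments}

\begin{example}
Let $\mu$ be discrete, with no condition on the number or the position of its atoms. At an atom $x$, the mass $|\mu|(B(x+rv,r/2))$ tends to zero with $r$, uniformly in $v$, while $|\mu|(\overline B(x,r))\ge|\mu|(\{x\})$. Hence $D(\mu)=\emptyset$, and $\mu$ is stably super-resolved even if its support is all of $\T^d$.
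\end{example}

\begin{example}
Let $E$ be the support of an Ahlfors regular measure of dimension $s<1$. If a segment of length $2r$ stays within $\delta r$ of $E$, then a ball of radius $Cr$ contains $c/\delta$ disjoint balls of radius $\delta r$ centered on $E$. This forces $\delta^{s-1}\le C$, so $D(E)=\emptyset$. In particular, (\ref{power}) holds for the Cantor measures that were left undecided in \cite[Section 3.2]{BL}.

If $E_1,\dots,E_d\subset\T$ satisfy $D(E_i)=\emptyset$, then $D(E_1\times\dots\times E_d)=\emptyset$, as we see by projecting a segment onto a coordinate axis that is not orthogonal to it. Hence (\ref{power}) holds for products of Cantor measures, and these can have any dimension in $(0,d)$.
\end{example}

\begin{example}
\label{ex similar}
Let $E\subset(0,1)^d$ be a self-similar set with the open set condition. A ball of radius $r$ meets a bounded number of the pieces of $E$ whose size is comparable to $r$, see \cite{Hut}. If $v\in D(E)$, we rescale and pass to a limit, and we find a segment in the direction $v$ that is covered by finitely many similar copies of $E$. By Baire's theorem, one of the copies contains a segment in that direction. Thus $D(E)=\emptyset$ if and only if $E$ contains no segment. For example, (\ref{power}) holds for every probability measure on the von Koch curve.
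\end{example}

\begin{example}
\label{ex sharp}
Let $\mu$ be an Ahlfors regular probability measure of dimension $s>0$, with support $E$. By Remark \ref{rem atoms}b, some $\nu\in\E(\mu,M\Omega)$ has at most $CM^d$ atoms. The balls of radius $cM^{-d/s}$ about these atoms carry at most half of $\mu$, so $W_1(\nu,\mu)\ge cM^{-d/s}$. Therefore the gain in resolution in (\ref{power}) can be no more than a power of $M$.

Next, fix a large constant $C_1$ and let $L$ be large. A ball of radius $1/M$ centered on $E$ contains $cL^s$ points of $E$ at mutual distances at least $C_1/(LM)$. By counting dimensions, they carry a real measure $\lambda$ of norm $2$ that annihilates the algebraic polynomials of degree at most $k$, for some $k\ge cL^{s/d}$. Then $\lambda^+$ and $\lambda^-$ are probability measures on $E$. Taylor's formula and Bernstein's inequality give $\epsilon(\lambda,M\Omega)\le Ce^{-k}$, whereas Proposition \ref{prelim}d gives $\epsilon(\lambda,LM\Omega)\ge1$. So uniform super-resolution by the factor $L$ requires noise below $C\exp(-cL^{s/d})$. Theorem \ref{thm sets}c gives a sufficient noise level of the same form, with $p$ in place of $s/d$.
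\end{example}

\subsection{Sets that contain segments}

\begin{example}
Let $\Omega=(-1,1)^2$, and let $\mu$ be the product of Lebesgue measure in $x_1$ with either $\delta_0+\delta_{1/2}$ or a Cantor measure in $x_2$. The first case is the pair of lines in \cite[Section 3.2]{BL}. In both cases $D(\mu)=D(\supp\mu)=\{\pm(1,0)\}$, so the recoverable region is the strip $|\xi_1|<1$. The resolution can be increased by any factor across the lines, and not at all along them.
\end{example}

\begin{example}
Let $E\subset(0,1)^2$ be the Sierpi\'nski gasket in an equilateral triangle $T$, and let $\Omega$ be the unit disc. A segment in $E$ can enter and leave a small cell only through its vertices. Hence the segments in $E$ are parallel to the sides of $T$, and they lie in countably many lines. The cells are homothetic to $E$, so the argument of Example \ref{ex similar} shows that $D(E)$ consists of the six unit vectors parallel to the sides. By Theorem \ref{thm sets}, the region that can be recovered uniformly over all probability measures on $E$ is a \emph{regular hexagon circumscribed about the disc}.

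The natural self-similar probability measure $\mu$ on $E$ behaves better. Let $Z_\delta$ be the set of $x\in E\setminus\partial T$ that lie on a chord of $T$ all of whose points are within $\delta$ of $E$. As $\delta\to0$, these sets decrease to a subset of countably many lines. Lines are null for $\mu$, since its dimension exceeds one, so $\mu(Z_\delta)\to0$. For small $r$, decompose $E$ into cells of side length in $(r/2,r]$. Each cell contains the boundary of its triangle, so a point of that triangle is as close to the cell as it is to $E$. Self-similarity now gives
\[
\mu\big(X_\mu(S^1,r,\delta,\gamma)\big)\le\mu(Z_{2\delta}).
\]
Thus $D(\mu)=\emptyset$, and $\mu$ is stably super-resolved. In particular, the regions in Theorems \ref{thm measures} and \ref{thm sets} can be different.
\end{example}

\begin{example}
Let $\mu$ be surface measure on a compact $C^1$ submanifold $E$ of positive dimension. Then $D(\mu)=D(E)$ is the set of all unit tangent vectors of $E$. For a round circle in $\T^2$ this is all of $S^1$, and the recoverable region is only $\Omega$.

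There is nevertheless a local gain. Let $f\ge0$ be continuous with $f\mu\ne0$, and let $\nu_M\in\E(\mu,M\Omega)$, so that $\nu_M\ge0$. Approximating $f$ uniformly by trigonometric polynomials and using Proposition \ref{prelim}a, we get $\epsilon(f(\nu_M-\mu),aM\Omega)\to0$ for each $0<a<1$. Applying (\ref{holder}) to multiples of $f\mu$ and $f\nu_M$, with $a\Omega$ in place of $\Omega$, we obtain
\[
\epsilon\big(f(\nu_M-\mu),MK\big)\to0\quad\text{for every compact } K\subset\Omega[D(E\cap\supp f)].
\]
If $f$ is supported close enough to a point $x_0\in E$, this applies to any given compact subset of the cylinder $\Omega+(T_{x_0}E)^\perp$. So minimal extrapolation super-resolves a smooth surface by any factor in its normal directions.
\end{example}

\end{document}
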